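\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\UCBV}{\textup{\textsc{ucbv}}$^\bullet$}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\db}{\mathsf{db}}
\newcommand{\lsv}{\mathsf{lsv}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ta}{\mathsf{ta}}
\newcommand{\nonapp}{\overline{@}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\emp}{[\,]}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\es}[2]{[#1\backslash #2]}
\newcommand{\op}[2]{\langle #1\backslash #2\rangle}
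\newcommand{\opL}{\langle L\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rn}[1]{\textup{\textsc{#1}}}

\title{Useful Call-by-Value: An Algebraic Proof of Exact Step Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Useful call-by-value is an evaluation strategy that copies a shared value only
when the copy leads to a function call. Barenbaum, Kesner, and Milicich proved
that a term terminates in this strategy precisely when it is typable in their
non-idempotent intersection type system $\U$, and that tight derivations count
its application steps and its substitution steps exactly.

This work gives a short, self-contained proof of that theorem, for the same
strategy and the same type system. We collect the typings of a term into a
formal series. An explicit substitution then acts as a linear operator, and the
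relevant information about the evaluation context is a single monomial. A
calculation shows that each reduction step divides the series by the
indeterminate that counts steps of its kind. This equation and one induction on
normal forms give soundness and completeness together. The proof needs no
separate arguments for subject reduction and expansion, no type system for
substitution contexts, no grammar of normal forms, and no diamond property.
\end{abstract}

\section{Introduction}

Implementations of the $\lambda$-calculus share subterms rather than copy them.
Sharing can be recorded in the syntax by an \emph{explicit substitution} (ES):
the term $t\es{x}{u}$ holds one copy of $u$ for all the occurrences of $x$ in
$t$, and these occurrences can be replaced one at a time.

\textbf{Useful evaluation}, due to Accattoli and Dal Lago~\cite{AD14} and adapted
to open call-by-value by Accattoli and Sacerdoti Coen~\cite{AS15}, allows such a
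replacement only if it helps to create a function call. Thus $x\es{x}{\lambda
y.y}$ is a normal form on its own, but reduces once it is given an argument.
Barenbaum, Kesner, and Milicich~\cite{BKM24} specified this behaviour by
inductive rules whose parameters describe the surrounding context. Their
strategy is called \UCBV.

\paragraph{Quantitative Interpretations.}
Non-idempotent intersection types~\cite{Gar94,dC18} characterise termination and
bound its cost, and \emph{tight} derivations~\cite{AGK18} make the bounds exact.
For call-by-value, this line of work starts from Ehrhard's system~\cite{Ehr12}
and includes the exact measures of~\cite{AG18,KV22}. The main theorem
of~\cite{BKM24} extends it to useful evaluation: a term has a tight derivation
with counters $(m,e)$ in system $\U$ if and only if \UCBV\ normalises it with $m$
application steps and $e$ substitution steps. The theorem also appears in a
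conference paper~\cite{BKM26a} and in its recent extended
version~\cite{BKM26b}, again as a soundness result paired with a completeness
result. The detailed comparisons below are with~\cite{BKM24}; we have not
examined the proofs in the two later versions.

The proof in~\cite[Appendices B and E]{BKM24} goes through some thirty lemmas and
propositions. Soundness rests on a substitution lemma and subject reduction, and
completeness on an anti-substitution lemma and subject expansion. These four
inductions maintain an invariant that links typing environments to the
parameters of reduction. Carrying the invariant across a list of ESs takes an
auxiliary type system, a decomposition lemma, and an operation that expands the
parameters. Normal forms are described by a grammar, which is proved correct and
then typed. Finally, the diamond property extends the result from one reduction
sequence to all of them.

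\paragraph{Contributions.}
We prove the same theorem by calculating with the set of \emph{all} typings of a
term. After fixing notation in \textbf{Section~\ref{sec:prelim}} and recalling
\UCBV\ in \textbf{Section~\ref{sec:ucbv}}, we regard in
\textbf{Section~\ref{sec:series}} the typings of $t$ at a type $T$ as a formal
series $\sem{t}_T$, in which two indeterminates $\m$ and $\e$ record the
counters. In \textbf{Section~\ref{sec:main}} we show that
\[
  t\to_{\db}t' \;\Longrightarrow\; \sem{t}_T=\m\,\sem{t'}_T,
  \qquad\qquad
  t\to_{\lsv}t' \;\Longrightarrow\; \sem{t}_T=\e\,\sem{t'}_T,
\]
where $\db$ denotes application steps and $\lsv$ substitution steps. Three
observations make this short.
\begin{enumerate}
\item An ES is a \emph{linear operator} on series. Moving a list of ESs past a
  subterm amounts to pulling a constant factor out of an operator, so such lists
  never have to be typed.
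\item The series of a term depends \emph{linearly} on each occurrence of a
  variable outside abstractions. This takes the place of both substitution
  lemmas, and it needs no hypothesis on typing environments.
\item The assumption that $x$ stands for an abstraction is \emph{multiplication
  by a monomial} $x^{\emp}$, which annihilates the typings that violate it. So
  there is no invariant on environments to maintain.
\end{enumerate}
Normal forms are then handled by one induction on terms. Altogether the proof
has three lemmas and two propositions, and it uses no result from the
literature.

The algebraic viewpoint is not ours. Reading $\lambda$-terms as power series goes
back to Girard~\cite{Gir88}, and semiring weights that count steps to Laird,
Manzonetto, McCusker, and Pagani~\cite{LMMP13}; see~\cite{DFP26} for a recent use
of the correspondence between monomials and typings. Our operator, which
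replaces the powers of an indeterminate by the members of a family, is in the
style of the umbral calculus~\cite{RR78}. That values can be duplicated is a
basic fact of linear logic semantics~\cite{Ehr12,Ehr16}, and it appears
in~\cite{BKM24} as a splitting lemma. Other ideas retained from~\cite{BKM24} are
credited where they occur.

\section{Preliminary Notions}\label{sec:prelim}

In this section, we fix the syntax and the vocabulary of rewriting.

\paragraph{Syntax.}
\textbf{Terms}, \textbf{values}, and \textbf{substitution contexts} are generated
by
\[
  t,u,r ::= x \mid \lambda x.t \mid t\,u \mid t\es{x}{u}
  \qquad
  v ::= x \mid \lambda x.t
  \qquad
  L ::= \Diamond \mid L\es{x}{u}.
\]
Both $\lambda x.t$ and $t\es{x}{u}$ bind $x$ in $t$. We write $\fv(t)$ for the
free variables of $t$, $tL$ for the result of placing $t$ in the hole of $L$
(possibly with capture), and $\dom(L)$ for the variables that $L$ binds. Terms
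are identified up to $\alpha$-conversion. Bound variables are always chosen
pairwise distinct, and distinct from all other variables under discussion.

\paragraph{Background on Rewriting.}
A term is a \textbf{normal form} if it has no reduction step. A reduction
sequence is \textbf{maximal} if it is infinite or ends in a normal form. A term
is \textbf{weakly terminating} if it reduces to a normal form, and
\textbf{terminating} if it starts no infinite sequence.

\section{Useful Call-by-Value}\label{sec:ucbv}

In this section, we recall the strategy \UCBV\ from~\cite{BKM24}.

\paragraph{Hereditary Abstractions and Structures.}
The context of a term is summarised by two finite sets of variables. The
\textbf{abstraction frame} $\cA$ lists those that stand for functions, and the
\textbf{structure frame} $\cS$ lists those that stand for terms headed by a free
variable. The \textbf{hereditary abstractions} $\HA_\cA$ and the
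\textbf{structures} $\St_\cS$ are defined as follows, with the variable bound by
an ES taken outside the frame:
\begin{mathpar}
  \inferrule{ }{\lambda x.t\in\HA_\cA}\and
  \inferrule{x\in\cA}{x\in\HA_\cA}\and
  \inferrule{t\in\HA_\cA}{t\es{x}{u}\in\HA_\cA}\and
  \inferrule{t\in\HA_{\cA\cup\{x\}}\quad u\in\HA_\cA}{t\es{x}{u}\in\HA_\cA}
\end{mathpar}
\begin{mathpar}
  \inferrule{x\in\cS}{x\in\St_\cS}\and
  \inferrule{t\in\St_\cS}{t\,u\in\St_\cS}\and
  \inferrule{t\in\St_\cS}{t\es{x}{u}\in\St_\cS}\and
  \inferrule{t\in\St_{\cS\cup\{x\}}\quad u\in\St_\cS}{t\es{x}{u}\in\St_\cS}
\end{mathpar}
The first four rules only produce terms of the form $vL$.

\paragraph{The Reduction Rules.}
A step $t\to_{\rho,\cA,\cS,\mu}t'$ has a \textbf{kind} $\rho$, which is $\db$,
$\lsv$, or $\sub(x,v)$ with $x\notin\fv(v)$. It also has a \textbf{flag} $\mu$,
which is $@$ in applied position and $\nonapp$ elsewhere. The rules are:
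\begin{mathpar}
  \inferrule{ }{(\lambda x.t)L\;u\to_{\db,\cA,\cS,\mu}t\es{x}{u}L}\;\rn{db}
  \and
  \inferrule{x\in\cA}{x\to_{\sub(x,v),\cA,\cS,@}v}\;\rn{sub}
  \and
  \inferrule{t\to_{\sub(x,v),\cA\cup\{x\},\cS,\mu}t'\quad vL\in\HA_\cA}
            {t\es{x}{vL}\to_{\lsv,\cA,\cS,\mu}t'\es{x}{v}L}\;\rn{lsv}
  \and
  \inferrule{t\to_{\rho,\cA,\cS,@}t'}{t\,u\to_{\rho,\cA,\cS,\mu}t'\,u}\;\rn{appL}
  \and
  \inferrule{t\in\St_\cS\quad u\to_{\rho,\cA,\cS,\nonapp}u'}
            {t\,u\to_{\rho,\cA,\cS,\mu}t\,u'}\;\rn{appR}
  \and
  \inferrule{u\to_{\rho,\cA,\cS,\nonapp}u'}
            {t\es{x}{u}\to_{\rho,\cA,\cS,\mu}t\es{x}{u'}}\;\rn{esR}
  \and
  \inferrule{t\to_{\rho,\cA\cup\{x\},\cS,\mu}t'\quad u\in\HA_\cA}
            {t\es{x}{u}\to_{\rho,\cA,\cS,\mu}t'\es{x}{u}}\;\rn{esLA}
  \and
  \inferrule{t\to_{\rho,\cA,\cS\cup\{x\},\mu}t'\quad u\in\St_\cS}
            {t\es{x}{u}\to_{\rho,\cA,\cS,\mu}t'\es{x}{u}}\;\rn{esLS}
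\end{mathpar}
In \rn{lsv}, \rn{esLA}, and \rn{esLS} we require $x\notin\cA\cup\cS$. In the last
two, if $\rho=\sub(y,v)$, we also require $x\neq y$ and $x\notin\fv(v)$. By the
convention on bound variables, $L$ captures no free variable of $u$ in \rn{db},
and none of $t$ in \rn{lsv}.

A program $t_0$ is evaluated by \textbf{top-level} steps, written $\to_\db$ and
$\to_\lsv$. These are the steps of kinds $\db$ and $\lsv$ with parameters
$(\varnothing,\fv(t_0),\nonapp)$. They create no free variables: a
$\sub(x,v)$-step adds at most those of $v$, and rule \rn{lsv} keeps the copy of
$v$ under $L$. Termination and normal forms always refer to top-level steps.

\begin{example}\label{ex:run}
Let $\mathtt I=\lambda w.w$. The following sequence ends in a normal form:
\begin{align*}
  (x\,z)\es{x}{y\es{y}{\mathtt I}}
  &\to_\lsv (y\,z)\es{x}{y}\es{y}{\mathtt I}\\
  &\to_\lsv (\mathtt I\,z)\es{x}{y}\es{y}{\mathtt I}
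  \;\to_\db\; w\es{w}{z}\es{x}{y}\es{y}{\mathtt I}.
\end{align*}
\end{example}

\section{An Algebraic Interpretation}\label{sec:series}

In this section, we recall system $\U$ from~\cite{BKM24} and transcribe its rules
as equations.

\subsection{Recalling System $\U$}

\textbf{Types} and \textbf{optional types} are given by
\[
  T,R ::= \s \mid [O_i\to T_i]_{i\in I}
  \qquad\qquad
  O ::= \bot \mid T,
\]
where $[\dots]$ is a finite multiset and $\s$ is the type of structures. Let
$\ta(T)$ be the size of $T$ if it is a multiset, and let $\ta(\s)=0$. The
\textbf{sum} of optional types has unit $\bot$, satisfies $\s+\s=\s$, and is
multiset union on multisets. The sum of $\s$ and a multiset is undefined.

An \textbf{environment} $\Gamma$ maps variables to optional types and has finite
domain $\dom(\Gamma)=\{x\mid\Gamma(x)\neq\bot\}$. Environments are added
pointwise. We write $\Gamma;x:O$ for $\Gamma+(x:O)$ when $\Gamma(x)=\bot$.

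The \textbf{tight} optional types are $\bot$, $\s$, and $\emp$. The relation
$O\lhd T$ holds if $O=T$, or if $O=\bot$ and $T$ is tight. The typing rules,
which apply only when the sums in them are defined, are:
\begin{mathpar}
  \inferrule{ }{x:T\vdash^{(0,\ta(T))}x:T}\;\rn{var}
  \and
  \inferrule{(\Gamma_i;x:O_i\vdash^{(m_i,e_i)}t:T_i)_{i\in I}}
    {+_{i}\,\Gamma_i\vdash^{(+_i m_i,\,+_i e_i)}\lambda x.t:[O_i\to T_i]_{i\in I}}\;\rn{abs}
  \and
  \inferrule{\Gamma\vdash^{(m,e)}t:\s\quad \Delta\vdash^{(m',e')}u:R\quad R\text{ tight}}
    {\Gamma+\Delta\vdash^{(m+m',e+e')}t\,u:\s}\;\rn{appP}
  \and
  \inferrule{\Gamma\vdash^{(m,e)}t:[O\to T]\quad O\lhd R\quad \Delta\vdash^{(m',e')}u:R}
    {\Gamma+\Delta\vdash^{(1+m+m',e+e')}t\,u:T}\;\rn{appC}
  \and
  \inferrule{\Gamma;x:O\vdash^{(m,e)}t:T\quad O\lhd R\quad \Delta\vdash^{(m',e')}u:R}
    {\Gamma+\Delta\vdash^{(m+m',e+e')}t\es{x}{u}:T}\;\rn{es}
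\end{mathpar}
A judgement $\Gamma\vdash^{(m,e)}t:T$, and any derivation of it, is
\textbf{tight} if $T$ and all the $\Gamma(x)$ are tight. Each rule preserves the
inclusion $\dom(\Gamma)\subseteq\fv(t)$, so it holds in every derivable
judgement. This property is called \textbf{relevance}.

\subsection{Typings as Series}

A \textbf{monomial} is a triple $(\Gamma,m,e)$, and a \textbf{series} is any set
of monomials. The sum of a family of series is its union, and the product of two
series is
\[
  p\,q=\{(\Gamma+\Delta,\,m+m',\,e+e')\mid
  (\Gamma,m,e)\in p,\ (\Delta,m',e')\in q,\ \Gamma+\Delta\text{ defined}\}.
\]
The product is commutative and distributes over arbitrary sums. It is also
associative: however it is bracketed, a sum of optional types is undefined
exactly when it involves both $\s$ and a multiset. We write $0$ for the empty
series, and
\[
  1=\{(\varnothing,0,0)\},\quad
  \m=\{(\varnothing,1,0)\},\quad
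  \e=\{(\varnothing,0,1)\},\quad
  x^{O}=\{(x:O,0,0)\}.
\]
Thus $x^\bot=1$ and $x^{O}x^{O'}=x^{O+O'}$, where an expression indexed by an
undefined sum is read as $0$. In particular, $x^{\emp}x^{\s}=0$.

A series \textbf{avoids} $x$ if $\Gamma(x)=\bot$ in all its monomials. Grouping
monomials by the value of $\Gamma(x)$, we can write any series uniquely as
$p=\sum_O p|_{x:O}\;x^O$, with \textbf{coefficients} $p|_{x:O}$ that avoid $x$.

\paragraph{The Series of a Term.}
Define
\[
  \sem{t}_T=\{(\Gamma,m,e)\mid\Gamma\vdash^{(m,e)}t:T\text{ is derivable}\},
  \qquad
  \sem{t}_\bot=\sem{t}_\s+\sem{t}_{\emp}.
\]
The second clause ensures that $\sem{t}_O=\sum_{R:\,O\lhd R}\sem{t}_R$ for every
$O$. By relevance, $\sem{t}_O$ avoids every variable that is not free in $t$. To
the ES $\es{x}{u}$ we associate the operator that replaces each power $x^O$ by
$\sem{u}_O$:
\[
  p\op{x}{u}=\sum_O p|_{x:O}\;\sem{u}_O .
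\]
For a substitution context $L$, the operator $\opL$ applies the operators of the
ESs in $L$, innermost first. These operators commute with arbitrary sums, and
they bind more tightly than products.

Let $\delta_T$ be $1$ if $T=\s$ and $0$ otherwise. Listing the ways in which a
derivation can end gives:
\begin{align}
  \sem{x}_T&=\e^{\ta(T)}\,x^T,\label{eq:var}\\
  \sem{\lambda x.t}_{[O_i\to T_i]_{i\in I}}&=\prod_{i\in I}\sem{t}_{T_i}|_{x:O_i},
    \qquad \sem{\lambda x.t}_\s=0,\label{eq:abs}\\
  \sem{t\,u}_T&=\delta_T\,\sem{t}_\s\,\sem{u}_\bot
    +\m\sum_O\sem{t}_{[O\to T]}\,\sem{u}_O,\label{eq:app}\\
  \sem{t\es{x}{u}}_T&=\sem{t}_T\op{x}{u}.\label{eq:es}
\end{align}
Equation~\eqref{eq:es} extends to the index $\bot$ by taking a sum, so
$\sem{tL}_O=\sem{t}_O\opL$ for all $L$ and $O$.

\begin{example}\label{ex:series}
Let $t=(x\,z)\es{x}{u}$ with $u=y\es{y}{\mathtt I}$, as in Example~\ref{ex:run}.
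Then
\[
  \sem{x\,z}_T=\delta_T\,x^\s\,\sem{z}_\bot+\m\,\e\sum_O x^{[O\to T]}\,\sem{z}_O .
\]
We have $\sem{u}_\s=0$, while $\sem{u}_{[O\to T]}$ is $\e^{1+\ta(T)}$ if $O=T$ and
$0$ otherwise. Hence $\sem{t}_T=\m\,\e^{2+2\ta(T)}z^T$. For tight $T$ this is
$\m\,\e^2z^T$, which matches the three steps of that example.
\end{example}

We need four laws of the operators. They are checked in
Appendix~\ref{app:series}.

\begin{lemma}[Laws of Explicit Substitutions]\label{lem:laws}
Let $a$ and $p$ be series.
\begin{enumerate}
\item \textup{(Linearity)} If $a$ avoids $\dom(L)$, then $(a\,p)\opL=a\cdot p\opL$.
\item \textup{(Extrusion)} If $p$ avoids $\dom(L)$, then
  $p\op{x}{uL}=p\op{x}{u}\opL$.
\item \textup{(Copy)} If $x\notin\fv(v)$, then
  $(p\,x^T)\op{x}{v}=(p\,\sem{v}_T)\op{x}{v}$.
\item \textup{(Discharge)} If $a$ avoids $x$ and $a\,\sem{u}_\s=0$, then
  $(a\,x^{\emp}\,p)\op{x}{u}=a\cdot p\op{x}{u}$.
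\end{enumerate}
\end{lemma}

\section{Soundness and Completeness}\label{sec:main}

In this section, we compute the effect of a step on series, determine the tight
typings of normal forms, and deduce the theorem. The intermediate statements are
proved in Appendix~\ref{app:main}.

\paragraph{Reduction Steps.}
We represent an abstraction frame by the monomial
\[
  \varepsilon_\cA=\prod_{x\in\cA}x^{\emp}.
\]
Multiplying by $\varepsilon_\cA$ annihilates the typings that give type $\s$ to a
variable of $\cA$. At top level this has no effect, since
$\varepsilon_\varnothing=1$. The following is the algebraic form of a lemma
of~\cite{BKM24}.

\begin{lemma}[Hereditary Abstractions]\label{lem:ha}
If $t\in\HA_\cA$, then $\varepsilon_\cA\,\sem{t}_\s=0$.
\end{lemma}

A \textbf{head type} $H$ is either $\s$ or a singleton multiset. These are the
only types at which $t$ occurs on the right of~\eqref{eq:app}. We say that a type
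\textbf{fits} the flag $\mu$ if it is a head type or $\mu=\nonapp$; the same
condition is used in~\cite{BKM24}. The next lemma says that the part of a term
around a substituted occurrence contributes only coefficients.

\begin{lemma}[One Occurrence]\label{lem:occ}
If $t\to_{\sub(x,v),\cA,\cS,\mu}t'$ and $T$ fits $\mu$, then there are series
$a_H$, indexed by the head types, such that
\[
  \sem{t}_T=\sum_H a_H\,\sem{x}_H
  \qquad\text{and}\qquad
  \sem{t'}_T=\sum_H a_H\,\sem{v}_H .
\]
\end{lemma}

This explains why a useful substitution costs exactly one $\e$. The factor
$x^{\emp}$ removes the summand $H=\s$, and every other head type has
$\sem{x}_H=\e\,x^H$. Under the ES that binds $x$, Copy then turns $x^H$ into
$\sem{v}_H$. Let $c_\db=\m$ and $c_\lsv=\e$.

\begin{proposition}[Step Equation]\label{prop:step}
If $t\to_{\rho,\cA,\cS,\mu}t'$ with $\rho\in\{\db,\lsv\}$, and $T$ fits $\mu$, then
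\[
  \varepsilon_\cA\,\sem{t}_T=\varepsilon_\cA\,c_\rho\,\sem{t'}_T .
\]
\end{proposition}

To see why the factor $\varepsilon_\cA$ is needed, take the $\lsv$-step from
$(x\,z)\es{x}{y}$ to $(y\,z)\es{x}{y}$, with $\cA=\{y\}$. Both terms have type $\s$
with counters $(0,0)$ in the environment $y:\s;z:\s$. The factor $y^{\emp}$
discards this typing.

\paragraph{Normal Forms.}
A term is \textbf{active} at $(\cA,\cS,\mu)$ if, with these parameters,
\begin{itemize}
\item it has a $\db$-step or an $\lsv$-step, or
\item for some $y\in\cA$, it has a $\sub(y,v)$-step for every value $v$ with
  $y\notin\fv(v)$.
\end{itemize}
Otherwise it is \textbf{inactive}. With the top-level parameters the second case
cannot occur, so the inactive terms are the normal forms.

Call a judgement \textbf{trivial} if it is tight and its counters are $(0,0)$. Say
that $\Gamma$ \textbf{follows the frames} if $\Gamma(y)\in\{\bot,\emp\}$ for all
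$y\in\cA$ and $\Gamma(y)\in\{\bot,\s\}$ for all $y\in\cS$. Part~(3) below is a
form of the spreading of tightness used in~\cite{AGK18,BKM24}.

\begin{proposition}[Inactive Terms]\label{prop:nf}
Let $\cA\cap\cS=\varnothing$ and $\fv(t)\subseteq\cA\cup\cS$, and let $t$ be
inactive at $(\cA,\cS,\mu)$. Then there is $\tau\in\{\s,\emp\}$ such that:
\begin{enumerate}
\item If $\tau=\s$, then $t\in\St_\cS$. If $\tau=\emp$, then $t\in\HA_\cA$, and if
  moreover $\mu=@$, then $t$ has the form $(\lambda x.r)L$.
\item $\Gamma\vdash^{(0,0)}t:\tau$ is derivable for some $\Gamma$ that follows the
  frames.
\item A derivable judgement $\Gamma\vdash^{(m,e)}t:T$ with $\Gamma$ tight on $\cS$
  is trivial, provided that $\tau=\s$ or $T$ is tight.
\end{enumerate}
\end{proposition}

\paragraph{The Characterisation.}
We can now prove the main theorem of~\cite{BKM24}, in both its qualitative and
its quantitative form.

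\begin{theorem}[Quantitative Characterisation of Termination]\label{thm:main}
For every term $t$, the following are equivalent:
\textup{(i)} $t$ is typable in system $\U$;
\textup{(ii)} $t$ is terminating in \UCBV;
\textup{(iii)} $t$ is weakly terminating in \UCBV;
\textup{(iv)} $t$ has a tight derivation.

Moreover, $t$ has a tight derivation with counters $(m,e)$ if and only if it
reduces to a normal form with exactly $m$ $\db$-steps and $e$ $\lsv$-steps. In
that case, every maximal reduction sequence from $t$ has these step counts.
\end{theorem}

\begin{proof}
Suppose that $t$ reduces to a term $u$ with $m$ $\db$-steps and $e$ $\lsv$-steps.
Since $\varepsilon_\varnothing=1$ and every type fits $\nonapp$,
Proposition~\ref{prop:step} gives
\begin{equation}\label{eq:main}
  \sem{t}_T=\m^m\,\e^e\,\sem{u}_T\qquad\text{for every type }T.
\end{equation}
Hence the counters of any derivation for $t$ are at least $m$ and $e$,
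respectively. So one derivation bounds all reduction sequences from $t$, and (i)
implies (ii). Clearly (ii) implies (iii), and (iv) implies (i).

Suppose now that $u$ is a normal form. Apply Proposition~\ref{prop:nf} to $u$ at
$(\varnothing,\fv(t),\nonapp)$. By part~(2) and relevance, $u$ has a tight
derivation. By part~(3), all its tight derivations have counters $(0,0)$. By
\eqref{eq:main}, it follows that
\begin{equation}\label{eq:exact}
  \text{$t$ has a tight derivation, and all its tight derivations have counters
  $(m,e)$.}
\end{equation}
This shows that (iii) implies (iv), and it is the ``if'' direction of the second
claim. Conversely, let $t$ have a tight derivation. By (ii), every maximal
sequence from $t$ ends in a normal form. By~\eqref{eq:exact}, its step counts are
the counters of that derivation.
\end{proof}

\section{Conclusions}

This work reproves the exact correspondence between system $\U$ and useful
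call-by-value by means of an equation between series. Since the equation holds
for every step, it gives both directions of the theorem and covers all reduction
orders at once. It does not show that normal forms are unique, which
in~\cite{BKM24} is a further consequence of the diamond property. Nor have we
revisited the results of that paper on linear call-by-value and abstract
machines.

The proof also separates the roles of the two frames. The abstraction frame fixes
the cost of a substitution. The structure frame plays no part in the Step
Equation, and matters only for normal forms. It would be interesting to know
whether this separation persists for strong call-by-value. There an occurrence
may lie under an abstraction, and by~\eqref{eq:abs} the series of a term need no
longer be linear in it.

\appendix

\section{Proofs of Section~\ref{sec:series} ``An Algebraic Interpretation''}
\label{app:series}

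\begin{proof}[Proof of Lemma~\ref{lem:laws} (Laws of Explicit Substitutions)]
\emph{Linearity.} If $a$ avoids $x$, then $(a\,p)|_{x:O}=a\cdot p|_{x:O}$. This
gives the law for one ES, and we iterate it along $L$.

\emph{Extrusion.} The coefficients of $p$ avoid $\dom(L)$, so by Linearity
\[
  p\op{x}{uL}=\sum_O p|_{x:O}\cdot\sem{u}_O\opL
  =\Big(\sum_O p|_{x:O}\,\sem{u}_O\Big)\opL=p\op{x}{u}\opL .
\]

In the last two laws, both sides commute with sums in $p$ and with factors that
avoid $x$. It therefore suffices to take $p=x^O$.

\emph{Copy.} Since $\sem{v}_T$ avoids $x$, the claim becomes
$\sem{v}_{O+T}=\sem{v}_O\,\sem{v}_T$.
\begin{itemize}
\item Let $v$ be a variable $y$. If $O\neq\bot$, both sides equal
  $\e^{\ta(O)+\ta(T)}y^Oy^T$. If $O=\bot$, the claim follows from
  $(y^\s+y^{\emp})\,y^T=y^T$.
\item Let $v$ be an abstraction, and use~\eqref{eq:abs}. If $O$ or $T$ is $\s$,
  both sides are $0$. If $O=\bot$, then $\sem{v}_O=0+1=1$. If $O$ and $T$ are
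  multisets, the product over $O+T$ is the product over $O$ times the product
  over $T$.
\end{itemize}

\emph{Discharge.} The claim becomes $a\,\sem{u}_{O+\emp}=a\,\sem{u}_O$. If $O$ is a
multiset, then $O+\emp=O$. If $O=\s$, both sides are $0$. If $O=\bot$, the
right-hand side is $a\,\sem{u}_\s+a\,\sem{u}_{\emp}=a\,\sem{u}_{\emp}$.
\end{proof}

\section{Proofs of Section~\ref{sec:main} ``Soundness and Completeness''}
\label{app:main}

\subsection{Reduction Steps}

\begin{proof}[Proof of Lemma~\ref{lem:ha} (Hereditary Abstractions)]
By induction on the derivation of $t\in\HA_\cA$. For an abstraction,
$\sem{t}_\s=0$. For a variable $x\in\cA$, the product contains $x^{\emp}x^\s=0$.

Let $t=r\es{x}{u}$. If the premise is $r\in\HA_\cA$, apply $\op{x}{u}$ to
$\varepsilon_\cA\sem{r}_\s=0$ and use Linearity. If the premises are
$r\in\HA_{\cA\cup\{x\}}$ and $u\in\HA_\cA$, apply $\op{x}{u}$ to
$\varepsilon_\cA\,x^{\emp}\sem{r}_\s=0$ and use Discharge. Its hypothesis
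$\varepsilon_\cA\sem{u}_\s=0$ is the induction hypothesis for $u$.
\end{proof}

Three congruence rules can be treated together. Suppose that a step $t\to t'$ is
derived by \rn{appL}, \rn{appR}, or \rn{esR} from a step $r\to r'$ with flag
$\mu'$. The two steps have the same kind and the same frames. For each $T$,
equations~\eqref{eq:app} and~\eqref{eq:es} give series $b_R$, which depend only on
the unchanged part of the term, such that
\begin{equation}\label{eq:cong}
  \sem{t}_T=\sum_{R\text{ fits }\mu'}b_R\,\sem{r}_R
  \qquad\text{and}\qquad
  \sem{t'}_T=\sum_{R\text{ fits }\mu'}b_R\,\sem{r'}_R .
\end{equation}
Indeed, for \rn{appL}, the function occurs in~\eqref{eq:app} only at head types.
For \rn{appR} and \rn{esR}, every type fits $\mu'=\nonapp$, and each summand has a
single factor $\sem{r}_O$, which is a sum of series $\sem{r}_R$.

\begin{proof}[Proof of Lemma~\ref{lem:occ} (One Occurrence)]
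By induction on the derivation of the step.
\begin{itemize}
\item \rn{sub}. Here $\mu=@$, so $T$ is a head type. Take $a_T=1$, and $a_H=0$ for
  $H\neq T$.
\item \rn{appL}, \rn{appR}, \rn{esR}. For each $R$ in~\eqref{eq:cong}, the
  induction hypothesis gives coefficients $a_{R,H}$. Take
  $a_H=\sum_R b_R\,a_{R,H}$.
\item \rn{esLA}, \rn{esLS}. Let $\es{y}{u}$ be the ES. Since $y\neq x$ and
  $y\notin\fv(v)$, the series $\sem{x}_H$ and $\sem{v}_H$ avoid $y$. Apply
  $\op{y}{u}$ to the two equations of the induction hypothesis. By Linearity,
  this replaces each $a_H$ by $a_H\op{y}{u}$ in both of them.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step} (Step Equation)]
By induction on the derivation of the step.
\begin{itemize}
\item \rn{db}. Let $t=(\lambda x.r)L\;u$ and $t'=r\es{x}{u}L$. The first summand
  of~\eqref{eq:app} vanishes, because $\sem{(\lambda x.r)L}_\s=0\opL=0$. Each
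  $\sem{u}_O$ avoids $\dom(L)$, so by~\eqref{eq:abs} and Linearity
  \[
    \sem{t}_T
    =\m\sum_O\big(\sem{r}_T|_{x:O}\big)\opL\cdot\sem{u}_O
    =\m\cdot\sem{r}_T\op{x}{u}\opL
    =\m\,\sem{t'}_T .
  \]
  Now multiply by $\varepsilon_\cA$.

\item \rn{lsv}. Let $t=r\es{x}{vL}$ and $t'=r'\es{x}{v}L$, where $vL\in\HA_\cA$ and
  $r\to r'$ is a $\sub(x,v)$-step with flag $\mu$. Take the coefficients $a_H$
  that Lemma~\ref{lem:occ} gives for this step, and put $q=\sum_H a_H\,x^H$. By
  \eqref{eq:var},
  \[
    \sem{r}_T=\sum_H\e^{\ta(H)}\,a_H\,x^H .
  \]
  So the same environments occur in $q$ and in $\sem{r}_T$, and hence $q$ avoids
  $\dom(L)$. Moreover $x^{\emp}\sem{r}_T=x^{\emp}\,\e\,q$, since $x^{\emp}x^\s=0$
  and $\ta(H)=1$ for $H\neq\s$. Finally, $\varepsilon_\cA\sem{vL}_\s=0$ by
  Lemma~\ref{lem:ha}. Therefore
  \begin{align*}
    \varepsilon_\cA\,\sem{t}_T
    &=(\varepsilon_\cA\,x^{\emp}\,\sem{r}_T)\op{x}{vL} &&\text{(Discharge)}\\
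    &=(\varepsilon_\cA\,x^{\emp}\,\e\,q)\op{x}{vL}\\
    &=\varepsilon_\cA\,\e\cdot q\op{x}{vL} &&\text{(Discharge, Linearity)}\\
    &=\varepsilon_\cA\,\e\cdot q\op{x}{v}\opL &&\text{(Extrusion)}\\
    &=\varepsilon_\cA\,\e\cdot\sem{r'}_T\op{x}{v}\opL
      &&\text{(Copy, on each summand of $q$)}\\
    &=\varepsilon_\cA\,\e\,\sem{t'}_T .
  \end{align*}

\item \rn{appL}, \rn{appR}, \rn{esR}. Multiply the induction hypothesis at $R$ by
  $b_R$, sum over $R$, and use~\eqref{eq:cong}.

\item \rn{esLS}. Let $t=r\es{x}{u}$ and $t'=r'\es{x}{u}$. The induction hypothesis
  is $\varepsilon_\cA\sem{r}_T=\varepsilon_\cA\,c_\rho\sem{r'}_T$. Apply
  $\op{x}{u}$ and use Linearity, which is possible because $x\notin\cA$.

\item \rn{esLA}. With the same notation, the induction hypothesis is
  $\varepsilon_\cA\,x^{\emp}\sem{r}_T=\varepsilon_\cA\,x^{\emp}c_\rho\sem{r'}_T$.
  Since $u\in\HA_\cA$, Lemma~\ref{lem:ha} gives $\varepsilon_\cA\sem{u}_\s=0$.
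  Apply $\op{x}{u}$, use Discharge on both sides, and pull out $c_\rho$ by
  Linearity.\qedhere
\end{itemize}
\end{proof}

\subsection{Normal Forms}

We use two facts that follow directly from the definitions. A defined sum of
optional types is tight if and only if all its summands are tight. If $O\lhd R$,
then $O$ is tight if and only if $R$ is tight.

\begin{proof}[Proof of Proposition~\ref{prop:nf} (Inactive Terms)]
By induction on $t$, for all frames and flags. By relevance, the environments in
part~(2) have their domains in $\cA\cup\cS$. The sum of two such environments that
follow the frames is therefore defined, and it follows the frames too.
\begin{itemize}
\item $t=x$. If $x\in\cS$, take $\tau=\s$. If $x\in\cA$, take $\tau=\emp$; here
  $\mu=\nonapp$, since otherwise rule \rn{sub} would make $t$ active. Parts~(1)
  and~(2) are immediate. In part~(3) we have $\Gamma=(x:T)$, so $T$ is tight in
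  both cases, and $\ta(T)=0$.

\item $t=\lambda x.r$. Take $\tau=\emp$, so that part~(1) holds. The only
  derivation of $t$ with a tight type is rule \rn{abs} with no premises. Its
  conclusion is $\varnothing\vdash^{(0,0)}t:\emp$, which gives parts~(2) and~(3).

\item $t=r\,u$. By \rn{appL}, $r$ is inactive at $(\cA,\cS,@)$. Let $\tau_r$ be
  given by the induction hypothesis. Since \rn{db} does not apply to $t$,
  part~(1) forces $\tau_r=\s$ and $r\in\St_\cS$. By \rn{appR}, $u$ is then
  inactive at $(\cA,\cS,\nonapp)$, so the induction hypothesis applies to $u$ as
  well.

  Take $\tau=\s$. Part~(1) holds because $r\in\St_\cS$, and part~(2) follows by
  \rn{appP}. In part~(3), the environments of both premises are tight on $\cS$.
  The premise for $r$ is trivial because $\tau_r=\s$. In particular its type is
  not a singleton, so the last rule is \rn{appP}. The premise for $u$ thus has a
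  tight type, so it is trivial too. Hence the conclusion is trivial.

\item $t=r\es{x}{u}$. By \rn{esR}, $u$ is inactive at $(\cA,\cS,\nonapp)$. Let
  $\tau_u$ be given by the induction hypothesis, and put
  \[
    (\cA',\cS')=
    \begin{cases}
      (\cA,\ \cS\cup\{x\}) &\text{if $\tau_u=\s$, in which case $u\in\St_\cS$,}\\
      (\cA\cup\{x\},\ \cS) &\text{if $\tau_u=\emp$, in which case $u\in\HA_\cA$.}
    \end{cases}
  \]
  We claim that $r$ is inactive at $(\cA',\cS',\mu)$. A $\db$-step or an
  $\lsv$-step of $r$ would lift to $t$ by \rn{esLS} or \rn{esLA}. So would a
  family of $\sub(y,v)$-steps with $y\in\cA$, on renaming $x$ away from each $v$.
  The remaining possibility is that $x\in\cA'$ and $r$ has a $\sub(x,v)$-step for
  every $v$ with $x\notin\fv(v)$. But then $u\in\HA_\cA$ has the form $vL$, and
  \rn{lsv} applies to $t$. Each case contradicts the inactivity of $t$, which
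  proves the claim.

  Let $\tau$ be given by the induction hypothesis for $r$. Part~(1) passes from
  $r$ to $t$ by the rules for ESs in the definitions of $\St$ and $\HA$: use the
  two-premise rule if $\tau=\tau_u$, and the one-premise rule otherwise. The form
  $(\lambda z.r')L$ is also preserved by adding an ES.

  For part~(2), the environment obtained for $r$ assigns $\bot$ or $\tau_u$ to
  $x$. Since $\bot\lhd\tau_u$ and $\tau_u\lhd\tau_u$, rule \rn{es} applies.

  In part~(3), the premises have the form $\Gamma_1;x:O\vdash r:T$ and
  $\Gamma_2\vdash u:R$, where $O\lhd R$ and both $\Gamma_1$ and $\Gamma_2$ are
  tight on $\cS$.
  \begin{itemize}
  \item If $\tau_u=\s$, the premise for $u$ is trivial by the induction
    hypothesis. So $R$ is tight, and hence so is $O$. Then $\Gamma_1;x:O$ is
    tight on $\cS'$, and the premise for $r$ is trivial by the induction
    hypothesis.
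  \item If $\tau_u=\emp$, then $\cS'=\cS$, and the premise for $r$ is trivial by
    the induction hypothesis. So $O$ is tight, and hence so is $R$. Then the
    premise for $u$ is trivial by the induction hypothesis.
  \end{itemize}
  In both cases the two premises are trivial, and so is the conclusion.\qedhere
\end{itemize}
\end{proof}

\end{document}
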